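# Polynomial-Time Multicanonical Sampling of Unstable Trajectories in Four-Dimensional Coupled Standard Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trajectories much more unstable than typical ones fill an exponentially small part of phase space. A flat-histogram method for estimating their probability is given, and its efficiency is proved for four-dimensional coupled standard maps. For any fixed nonzero coupling and large kick strength $K$, the probability that the forgetting time is at most $n$ is obtained with relative error $\eta$ at a cost polynomial in $n/\eta$. The guarantee covers any compact range of chaoticity levels between the typical value $\ln(K/2)$ and the maximal value $\ln K$. No hyperbolicity is assumed, and the probability is that of the noise-free map.

## 1. Introduction

Over a finite time, different trajectories of one chaotic map separate at different rates. The probability of an atypical rate can decay exponentially with the trajectory length, so direct sampling soon fails.

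Kitajima and Iba [1] measured chaoticity by a forgetting time and sampled it by multicanonical Monte Carlo. For four-dimensional coupled standard maps they reached probabilities near $10^{-14}$. Their method has no bound on error or cost, and they left highly unstable trajectories for future study.

In this paper we give an algorithm for the unstable tail of the same model and prove that, at large $K$, it estimates exponentially small probabilities in polynomial time. The main obstacle is that the largest Lyapunov exponent does not control the second unstable direction. An orbit can be very unstable while that direction passes through near-tangencies, where shadowing fails. We show that the coupling makes long episodes of this kind rare, even among the rare trajectories.

The closest results are those of Leitão, Lopes and Altmann. They derived polynomial scaling of flat-histogram sampling for the tent map [2], observed it numerically for the two-dimensional standard map [3], and showed that non-hyperbolicity can break the assumptions behind it [4]. Lyapunov weighted dynamics [5,6] treats higher dimensions but adds noise to the map. We know of no published relative-error guarantee for the present model.

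The algorithm combines the noisy cloning of [5], flat-histogram resampling [7,8], and numerical shadowing [9]. The proof borrows the anti-integrable limit [10], Hill's formula [11], cut points from Ornstein–Zernike theory [12], and the gluing of matrix products [13]. Berger and Carrasco [14] used a chaotic driver to randomize a standard map. Green functions and decoupling across hyperbolic stretches also appear in the recent work on positive entropy of the standard map [15,16], which concerns typical orbits.

## 2. Algorithm

### 2.1. Model and Forgetting Time

With $z=(v,y)\in\mathbb T^2$, the maps of [1] take the form

$$z_{t+1}=F(z_t)-z_{t-1}+\zeta_t,\qquad F(z)=2z-\tfrac K{2\pi}(\sin2\pi v,\sin2\pi y)+\tfrac b{2\pi}\sin2\pi(v+y)\,(1,1), \tag{1}$$

with forcing $\zeta_t=0$. The initial condition $(z_0,z_{-1})$ is uniform. We write $\mathbb P_\sigma$ for the law when the $\zeta_t$ are independent and uniform on $[-\sigma/2,\sigma/2]^2$, and $P=\mathbb P_0$. These laws are stationary, reversible in time, and invariant under $v\leftrightarrow y$.

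Put

$$H_t=DF(z_t),\qquad A_t=\begin{pmatrix}H_t&-1\\1&0\end{pmatrix},\qquad A_{i,k}=A_{k-1}\cdots A_i .$$

Then $H_t=-K\,\mathrm{diag}(\cos2\pi v_t,\cos2\pi y_t)+O(1)$ and $\|A_t^{\pm1}\|\le M:=K+2|b|+4$. The forgetting time is

$$T_\epsilon=\min\{t:\ \epsilon\|A_{0,t}\|>1\}.$$

Ref. [1] uses the largest eigenvalue and approximates it by the length of an iterated vector. We use the operator norm.

### 2.2. Flat-Histogram Population

The parameters are a population size $N$, a noise level $\sigma$, and an integer $D$. Start with $N$ independent uniform initial conditions, each of weight $1/N$. For $t=0,\dots,n-1$:

1. Sort the particles into bins by $\lfloor\log_2\|A_{0,t}\|\rfloor$.
2. In each occupied bin, of total weight $w$, draw $N$ particles independently with probabilities proportional to their weights. Give each the weight $w/N$.
3. Advance each particle by (1) with fresh noise of level $\sigma$.

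The population has $O(nN)$ members. At every time, weighted sums are unbiased for $\mathbb P_\sigma$.

### 2.3. Removal of the Noise

Consider a trajectory on the *sites* $0,\dots,n-1$. It has two *end parameters*, with ties broken by a fixed rule.

- $\lambda\in\{0,1\}$ maximizes the norm of $A_{0,n}$ on the plane $E_0=\{(w,\lambda w)\}$. Put $E_t=A_{0,t}E_0$.
- $\lambda'\in\{0,\pm1\}$ maximizes the angle between $E_n$ and $\{(\lambda'w,w)\}$.

This angle is bounded below. Indeed, the Lagrangian plane $E_n$ has a basis $(w_i\cos\theta_i,w_i\sin\theta_i)$ with $w_1\perp w_2$, and each $\theta_i$ rules out at most one value of $\lambda'$.

The *boundary data* are $z_{-1}-\lambda z_0$ and $z_n-\lambda'z_{n-1}$. The linearized boundary value problem has a symmetric block tridiagonal matrix $\mathcal H$. Its off-diagonal blocks are $-1$, and its diagonal blocks are $H_t$, with $\lambda$ subtracted from the first and $\lambda'$ from the last. Let $G=\mathcal H^{-1}$.

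For $I=[i,k]$, let $\mathcal H_I$ be the restriction of $\mathcal H$, let $G^I=\mathcal H_I^{-1}$, and let $A_I=A_{i,k+1}$. Define $2\times2$ matrices by

$$W_\emptyset=1,\qquad W_{[i,i]}=\mathcal H_{ii},\qquad W_{[i,k]}=\mathcal H_{kk}W_{[i,k-1]}-W_{[i,k-2]}.$$

Then $\det W_I=\det\mathcal H_I$ and $W_I^{-1}=G^I_{ik}$. The matrix $W=W_{[0,n-1]}$ is the derivative of the right boundary datum with respect to $z_0$. Hence, for fixed forcing and end parameters, a set $\mathcal E$ of nondegenerate trajectories has probability

$$\int d(\text{boundary data})\sum_{\text{solutions in }\mathcal E}|\det\mathcal H|^{-1}. \tag{2}$$

Let $\Omega_t=(\wedge^2A_{0,t})\Omega_0$, where $\Omega_0$ is the unit area element of $E_0$. The choice of end parameters gives $\|W\|\asymp\|A_{0,n}\|$ and $|\det\mathcal H|\asymp|\Omega_n|$. Define the deficits

$$\delta_t=2-\log_M(|\Omega_{t+1}|/|\Omega_t|)\in[0,4].$$

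A bond between neighbouring sites is a *cut* if $\delta$ has mean at most $0.01$ on every interval of sites adjacent to that bond. The cuts divide the sites into *blocks*. Let $\mathcal G$ be the set of trajectories whose blocks have at most $D$ sites and which satisfy

$$\|A_{0,i}\|\,\|A_{i,k}\|\,\|A_{k,n}\|\le M^{C_1D}\|A_{0,n}\|\qquad(0\le i\le k\le n). \tag{3}$$

The constant $C_1$ is fixed in Lemma 6.

Each particle of length $t$ receives a score $g_t$ as follows. For each of the six pairs $(\lambda,\lambda')$, apply Newton's method to the noise-free equations, starting from the particle and keeping its boundary data. Accept the limit if it

- is within $M^{-50D}$ of the particle at every site,
- belongs to $\mathcal G$ and has these end parameters, and
- has $T_\epsilon=t$.

The score is the sum of $|\det\mathcal H(\text{particle})|/|\det\mathcal H(\text{limit})|$ over accepted limits. The output $\hat P$ is the weighted sum of scores over all particles and all $t\le n$.

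We assume exact real arithmetic. Newton's iteration converges quadratically in every accepted case, and its limit is treated as available at polynomial cost.

## 3. Analysis of the Error

Let $m(q)=\int_0^1|\cos2\pi v|^q\,dv$.

**Theorem.** *Fix $b\ne0$ and $0<a_1<a_2<\ln2$. For every sufficiently large $K$ there are $n_0$ and $C_*$ with the following property. Let $n\ge n_0$, $0<\eta<1$, and*

$$n^{-1}\ln(1/\epsilon)=\ln K-a,\qquad a\in[a_1,a_2].$$

*With $D=\lceil C_*\ln(n/\eta)\rceil$, $\sigma=M^{-C_*D}$ and $N=\lceil\sigma^{-9}\rceil$,*

$$\mathbb E\,|\hat P-P(T_\epsilon\le n)|\le\eta\,P(T_\epsilon\le n).$$

*The cost is polynomial in $n/\eta$. Moreover, as $n\to\infty$ and then $K\to\infty$,*

$$-n^{-1}\ln P(T_\epsilon\le n)\to\max_{q>0}\,[-qa-\ln m(q)]>0 .$$

The derivative $(\ln m)'$ increases from $-\ln2$ to $0$. Fix $0<q_1<q_2$ with $(\ln m)'(q_1)<-a_2$ and $(\ln m)'(q_2)>-a_1$. For $q\in[q_1,q_2]$ put

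$$Z_n=Z_n^\sigma(q)=\mathbb E_\sigma\|A_{0,n}\|^q .$$

Until Section 3.4, the constants $C,c>0$ depend only on $b,q_1,q_2$. The symbol $o(1)$ refers to $K\to\infty$, uniformly in the lengths and in $\sigma\in[0,1]$.

We use Pliss's counting inequality [17]. For a nonnegative sequence with sum $\Sigma$, at most $\Sigma/\theta$ bonds have, on a given side, an adjacent interval with mean above $\theta$.

### 3.1. Cutting and Pasting Trajectories

For a 1-Lipschitz function $d\ge1$ on the sites, put

$$|G|_d=\max_{t,u}\|G_{tu}\|\,M^{1+0.8|t-u|-0.1d(t)}.$$

Since $G$ is symmetric, $d(t)$ may be replaced by $d(u)$. When some bonds are selected, $d(t)$ denotes the number of sites from $t$ to the nearest of them, $t$ included. If the selected bonds are cuts, then

$$\sum_{u=t}^k\delta_u\le0.01\,(d(t)+k-t)\qquad(t\le k). \tag{4}$$

On $\mathcal G$, inequality (4) also holds with $d\equiv400D$.

**Lemma 1.** *For large $K$, (4) implies $|G|_d\le1$.*

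*Proof.* Put $\alpha_t=M^{\delta_t-1}$. This bounds the inverse of $A_t|_{E_t}$. Solve $\mathcal Hg=f$, where $f$ is a unit vector supported at site $u$, and let $\xi_k=(g_k,g_{k-1})$. Then $\xi_k\in E_k$ for $k\le u$.

For $k>u$, let $\nu_k$ and $\tau_k$ be the lengths of the components of $\xi_k$ normal and tangent to $E_k$. Invariance of the symplectic form gives $\nu_k\le\alpha_u\cdots\alpha_{k-1}$. The right boundary condition gives $\tau_n\le C\nu_n$. Solving backwards,

$$\tau_k\le\alpha_k(\tau_{k+1}+M\nu_k),\qquad |\xi_t|\le\alpha_t\cdots\alpha_u(\tau_{u+1}+1)\quad(t\le u).$$

By (4), summing the first recursion yields $\tau_{u+1}\le CM^{0.02d(u)}$. Thus, for $t\le u$,

$$\|G_{tu}\|\le CM^{-1-0.99(u-t)+0.01d(t)+0.02d(u)}.$$

The Lipschitz property of $d$ finishes the proof. ∎

**Lemma 2.** *Suppose $|G|_d\le3$. Let $\Delta\zeta$ be a change of forcing for which $S=\sum_t|\Delta\zeta_t|M^{-1+0.2d(t)}$ is sufficiently small. The trajectory can be continued along the linear homotopy of forcings, with fixed boundary data. This continuation is injective, and it changes $|G|_d$, $\det\mathcal H$ and probabilities by factors $1+O(S)$.*

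*Proof.* For a matrix $\Delta$ put

$$s(\Delta)=\sum_{w,w'}\|\Delta_{ww'}\|M^{-1+0.8|w-w'|+0.1d(w')}.$$

Directly from the definitions,

$$|G\Delta G'|_d\le s(\Delta)|G|_d|G'|_d,\qquad |\mathrm{tr}\,G\Delta|\le2s(\Delta)|G|_d. \tag{5}$$

Along the homotopy, $\dot z=-G\,\Delta\zeta$ and $\|\dot H_t\|\le CM|\dot z_t|$. Therefore $s(\dot{\mathcal H})\le CS|G|_d$. Apply (5) to $\dot G=-G\dot{\mathcal H}G$ and to $(\ln|\det\mathcal H|)^{\cdot}=\mathrm{tr}\,G\dot{\mathcal H}$.

The matrix $\mathcal H$ stays invertible, so the continuation exists and is injective. Formula (2) gives the change in probability. ∎

Now select a bounded number of bonds, dividing the sites into pieces $I_1,\dots,I_p$. Let $\tilde G=\bigoplus_jG^{I_j}$. Let $\mathbb P'$ be the law under which the pieces are independent, each with law $\mathbb P_\sigma$.

**Lemma 3.** *If one of $|G|_d$ and $|\tilde G|_d$ is at most $3$, they agree up to a factor $1+o(1)$, and*

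$$\det\mathcal H=(1+o(1))\prod_j\det\mathcal H_{I_j},\qquad W=W_{I_p}(1+o(1))\cdots(1+o(1))W_{I_1}. \tag{6}$$

*On the set $|\tilde G|_d\le2$, each of $\mathbb P_\sigma$ and $\mathbb P'$ can be transported to the other. The transport moves positions by $o(1)$. It changes probabilities, $|\tilde G|_d$ and each $\det\mathcal H_I$ by factors $1+o(1)$, and replaces each $W_I$ by $(1+o(1))W_I(1+o(1))$.*

*Proof.* The off-diagonal blocks across the selected bonds form a perturbation with $s(\Delta)=O(M^{-0.1})$. So (5) gives the first assertion and the determinant formula. For adjacent pieces $I,J$ meeting between sites $j-1$ and $j$,

$$W_{I\cup J}=W_J\,(1-G^J_{jj}G^I_{j-1,j-1})\,W_I,$$

which gives the rest of (6).

At each site next to a selected bond, add an independent forcing uniform on $[-\frac12,\frac12]^2$. This makes the first two positions of the next piece uniform and independent of the past, so it turns $\mathbb P_\sigma$ into $\mathbb P'$. Here $S=O(M^{-0.8})$. Apply Lemma 2 for each value of the added forcing, in either direction.

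Along the homotopy, $|\dot z_t|\le CM^{-0.1-0.8d(t)}$. As in Lemma 2, the determinants of the pieces change by $1+o(1)$. For $I=[i,k]$,

$$\dot W_I=\sum_tW_{[t+1,k]}\dot H_tW_{[i,t-1]},\qquad W_{[t+1,k]}=W_IG^I_{it},\qquad W_{[i,t-1]}=G^I_{tk}W_I .$$

If the selected bond nearest to $t$ is on its left, use the first of the last two identities and $\|W_{[i,t-1]}\|\le M^{d(t)-1}$. The term for $t$ is then $W_I\cdot O(M^{-0.2-0.6d(t)})$. If that bond is on the right, use the second identity. Thus $\dot W_I=W_I\,o(1)+o(1)\,W_I$. ∎

Call a piece *sealed* if $|G^I|_d\le2$, with $d$ measured to its two ends. A piece between two cuts is sealed and remains so after transport.

A sealed piece satisfies $\|A_I\|\le C\|W_I\|$. Indeed, a tangent solution has $g_{k+1}=W_I(g_i-G^I_{ii}g_{i-1})$ and $g_k=G^I_{ki}g_{i-1}+G^I_{kk}g_{k+1}$. The reverse bound $\|W_I\|\le C\|A_I\|$ holds for every piece.

### 3.2. Growth in the Second Unstable Direction

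The next lemma is the only place where $b\ne0$ is used.

**Lemma 4.** *Let $\theta>0$. For large $K$, every forcing, every fixed Lagrangian plane $E_0$ and every $\ell$,*

$$\mathbb E\big[\|A_{0,\ell}\|^q;\ |\Omega_\ell|\le M^{1.997\ell}\big]\le C_\theta(\theta M^q)^\ell .$$

*Proof.* Bounded values of $\ell$ are absorbed in $C_\theta$.

*Step 1: bad steps.* Let the columns of $\binom{U_t}{U_{t-1}}$ be the images of a fixed basis of $E_0$. Call step $t$ *good* if $\|U_tU_{t+1}^{-1}\|\le M^{-0.9995}$, and *bad* otherwise. If steps $t-1$ and $t$ are good, then $|\Omega_{t+1}|\ge M^{1.998}|\Omega_t|$. Always $|\Omega_{t+1}|\ge M^{-2}|\Omega_t|$. So the event in the lemma forces at least $\ell/8000-1$ bad steps.

Put $\gamma_t=|\cos2\pi v_t+\cos2\pi y_t|$, and let $\gamma>0$ be chosen in Step 5. A bad step $t+1$ is *excused* if step $t$ is bad and $\gamma_{t+1}<\gamma\le\gamma_t$. In that case step $t$ is not excused. Hence at least $c_1\ell$ steps are bad and unexcused, where $c_1=10^{-5}$.

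*Step 2: growth profiles.* We may replace $\|A_{0,\ell}\|$ by $|A_{0,\ell}\xi|$, with $\xi$ a coordinate vector, and integrate along unit segments parallel to $\xi$. Define

$$k_t=\lfloor\log_2|A_{0,t}\xi|\rfloor,\qquad r_t=2^{-k_t},\qquad \omega_t=\log_2(2M)-(k_{t+1}-k_t)\ge0 .$$

The weight is at most $C^\ell M^{q\ell}2^{-q\sum\omega_t}$. The sum of $2^{-q\sum\omega_t/2}$ over all profiles $(k_t)$ is at most $C^\ell$. So profiles with $\sum\omega_t>(c_1/400)\,\ell\log_2M$ are negligible for large $K$.

It remains to show that, for each other profile, the initial points in our event have measure at most $\theta_1^\ell$, with $\theta_1$ as small as we wish. Call $t$ *straight* if $r_t\le M^{-0.99(t-u)}r_u$ for all $u<t$. By Pliss's inequality, at most $c_1\ell/4$ times are not straight.

*Step 3: the curve at a straight time.* Take an initial point with this profile and a straight time $t\ge1$. Displace the point by $r_ts\,\xi$, with $s$ complex and $|s|\le M^{1/2}$. Let $\Delta_u$ be the displacement of $(z_u,z_{u-1})$, for $u\le t$.

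Its linear part is at most $2|s|M^{-0.99(t-u)}$. Each step adds an error $O(M|\Delta_u|^2)$, which each later step amplifies by at most $M$. Induction on $u$ bounds the total error by $O(|s|^2M^{-0.98-1.98(t-u)})$. Thus

$$z_t(s)=z_t(0)+es+O(|s|^2M^{-0.98}),\qquad z_{t-1}(s)=z_{t-1}(0)+O(|s|M^{-0.99}), \tag{7}$$

with $\frac12\le|e|\le2$. Also $\|A_u^{\pm1}\|\le2M$ on this disc for $u<t$.

*Step 4: the plane field usually has low complexity.* Let $\Phi_t(r)$ be the maximum of $\ln|\Omega_t|$ over complex displacements of size at most $r$ along $\xi$. For consecutive straight times $t<t'$ we have $M^{1/2}r_{t'}\le r_t$. Step 3 then gives

$$\Phi_{t'}(M^{1/2}r_{t'})\le\Phi_t(r_t)+2(t'-t)\ln2M .$$

Put $\beta_t=\Phi_t(M^{1/2}r_t)-\Phi_t(r_t)\ge0$. Since $\Phi_0=0$ and $\Phi_t\ge-2t\ln M$, the sum of $\beta_t$ over straight times telescopes to at most $4\ell\ln2M$.

Call a straight time $t\ge1$ *usable* if $\beta_t\le(20/c_1)\ln M$. At most $c_1\ell/4$ straight times violate this bound. So each point in our event has at least $c_1\ell/10$ usable times $t$, mutually at least $4$ apart, for which step $t+1$ is bad and unexcused.

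*Step 5: one step.* Let $\kappa>0$. We claim that $\gamma$ can be chosen so that the following holds for large $K$. At any usable time, the points $s\in[-1,1]$ where step $t+1$ is bad and unexcused have an $M^{-3}$-neighbourhood of measure at most $\kappa$.

Take any sequence of such situations with $K\to\infty$, and pass to subsequences freely. Then $z_t(s)\to(v+e_1s,\ y+e_2s)$. By symmetry assume $|e_1|\ge|e_2|$, so that $e_1\ne0$.

By Cauchy's estimates, (7) and the bound on $\beta_t$, the following functions are polynomials of bounded degree up to $O(M^{-100})$ on $|s|\le2$:

- $z_t$ and $z_{t-1}$;
- $\exp(2\pi ik\cdot(z_t-z_t(0)-es))$, for each fixed $k\in\mathbb Z^2$;
- $\Omega_t$, divided by its maximum on $|s|\le1$.

Hence $z'_{t+1}$ and the normalized $\Omega_{t+1}$ are, up to $O(M^{-90})$, exponential polynomials of bounded order and bounded frequencies. Such functions solve linear differential equations with bounded constant coefficients. After division by their maxima they therefore converge to nonzero exponential polynomials, whose frequencies are limits of the original ones.

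Apply this to the minors of $\binom XY=\binom{U_{t+1}}{U_t/K}$. Before division, the largest of them has size at least $cM^{-4}$ relative to $\max|\Omega_t|$, so the errors are negligible. Expand

$$\det(\mathrm{diag}(x_1,x_2)X+Y)=x_1x_2P_0+x_1P_1+x_2P_2+P_3=:f,$$

and use the same letters for the normalized limits. The plane is Lagrangian, so its other two minors are $\pm P_4$, with $P_4^2=P_1P_2-P_0P_3$. Thus $P_0,\dots,P_3$ are real exponential polynomials, not all zero.

Let $x_1,x_2$ be the two cosines at site $t+1$. Since $U_{t+2}=K(H_{t+1}X/K-Y)$, a bad step $t+1$ forces $f=0$ in the limit. A good step $t$ forces $P_1=0$. Displacing $s$ by $M^{-3}$ changes these quantities, and $\gamma_t,\gamma_{t+1}$, by $o(1)$. It therefore suffices to bound, in the limiting law of $(s,z_{t+1}(s))$, the closed set

$$\{f=0\}\cap\big(\{P_1=0\}\cup\{\gamma_{t+1}\ge\gamma\}\cup\{\gamma_t\le\gamma\}\big). \tag{8}$$

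Call $k\in\mathbb Z^2$ *slow* if $k\cdot z'_{t+1}$ stays bounded. Then $k\cdot z_{t+1}$ converges modulo one to an entire function $\phi(s)$. Otherwise $\exp(2\pi ik\cdot z_{t+1})$ tends weakly to zero, by non-stationary phase. So, given $s$, the limiting law of $z_{t+1}$ is uniform subject to the slow relations. By (1), a slow $k$ satisfies

$$k_1e_1\cos2\pi(v+e_1s)+k_2e_2\cos2\pi(y+e_2s)\equiv0. \tag{9}$$

This leaves three cases.

(i) *No nonzero $k$ is slow.* Then $s,x_1,x_2$ are independent, and $f\ne0$ almost surely.

(ii) *$e_2=0$ and $(0,1)$ is slow.* The frequencies coming from the second map tend to zero, so

$$\phi(s)=\text{polynomial}+\tfrac b{2\pi}\sin2\pi(v+y+e_1s).$$

Since $b\ne0$, the entire function $x_2=\cos2\pi\phi$ has infinite order. The variable $x_1$ is independent of $s$. If $f$ vanished with positive probability, then $x_2P_0+P_1\equiv x_2P_2+P_3\equiv0$. This would make $x_2$ a quotient of exponential polynomials, hence of order at most one. So $f\ne0$ almost surely.

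(iii) *$|e_1|=|e_2|$ and $k=(\pm1,1)$ is slow.* Then $x_1=\cos2\pi\vartheta$ and $x_2=\cos2\pi(\vartheta\mp\phi(s))$, with $\vartheta$ uniform. Suppose $f$ vanishes with positive probability, and hence identically.

Its second harmonic in $\vartheta$ gives $P_0=0$, and its mean then gives $P_3=0$. Its first harmonic gives $P_1+P_2e^{2\pi i\phi}=0$. Since $P_1P_2\ge0$, we get $P_1\ne0$ almost everywhere and $\phi\equiv\frac12$. Thus $\gamma_{t+1}=0$.

By (1), $\phi'$ equals $2k\cdot e$ plus terms of nonzero frequency. So $k\cdot e=0$, and (9) gives $\gamma_t=2|\cos2\pi(v+e_1s)|$. The set (8) then has measure $O(\gamma)$.

Choosing $\gamma$ to be a small multiple of $\kappa$ proves the claim.

*Step 6: many steps.* Fix the times $t_1<\dots<t_p$ found in Step 4. There are at most $2^\ell$ choices. Cover the corresponding initial points by dyadic intervals of length $r_{t_j}$. Since $r_{t_{j+1}}<M^{-3}r_{t_j}$, Step 5 shows that each refinement reduces the total length by a factor at most $\kappa$. The total measure is therefore at most $2^\ell\kappa^{c_1\ell/10}$. As $\kappa$ is arbitrary, the lemma follows. ∎

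### 3.3. Moments of the Jacobian

**Lemma 5.** *There is $\rho=c_0M^q$ such that, for large $K$,*

$$Z_i\,\rho^\ell Z_k\le CZ_{i+\ell+k},\qquad Z_{i+k}\le CZ_iZ_k, \tag{10}$$

*and, for every interval $J$,*

$$\mathbb E_\sigma\big[\|A_{0,n}\|^q;\ J\text{ is a block}\big]\le C\,4^{-|J|}Z_n. \tag{11}$$

*Proof.* Let $Z^\circ_\ell=\mathbb E_\sigma[\|W_I\|^q;\ I\text{ sealed}]$ for $|I|=\ell$, with $Z_0^\circ=1$.

*A lower bound.* On $Q=[-\frac18,\frac18]^2$, the map $F$ has an inverse defined on $[-K/10,K/10]^2$, with derivative at most $2/K$. For any integer vectors $j_t$ with entries at most $K/20$ in modulus, the equations

$$z_t=F^{-1}(z_{t-1}+z_{t+1}+j_t-\zeta_t)$$

have a unique solution in $Q^\ell$, by contraction. By (2), these solutions have total probability at least $c^\ell$. The Neumann series gives $\|G_{tu}\|\le(C/K)^{1+|t-u|}$. So they are sealed and have $\|W_I\|\ge(K/C)^\ell$. Hence $Z^\circ_\ell\ge\rho^\ell$ for a suitable $c_0$.

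*Pasting.* Take three independent pieces, possibly empty, of total length $n$. For every nondecreasing $\Psi\ge0$,

$$\mathbb E_\sigma\Psi(\|A_{0,n+2}\|)\ge c\,\mathbb E\big[\Psi(cK^2\|W_{I_1}\|\|W_{I_2}\|\|W_{I_3}\|);\ \text{all three sealed}\big]. \tag{12}$$

To see this, put an independent uniform site between successive pieces. Let $e$ be the top output direction of the product so far, and $e'$ the top input direction of the next piece. Exchanging $v$ and $y$ in that piece preserves its law. With probability at least $\frac12$, therefore, $|e_ie_i'|\ge\frac12$ for some $i$.

With probability $\frac19$, the two cosines at the connecting site have modulus at least $\frac12$ and prescribed signs. That site is then sealed, and $|e'\cdot He|\ge K/5$. Do this at both junctions and apply Lemma 3. The errors $o(1)$ are relative to the product of the norms, so (12) follows. In particular,

$$Z^\circ_i\rho^\ell Z^\circ_k\le CZ_{i+\ell+k}. \tag{13}$$

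*The weight of a block.* Let $J$ be a block with $\ell$ sites. Each interior bond has an adjacent interval with mean deficit above $0.01$. That interval can be truncated to $J$, since the ends of $J$ are cuts or ends of the trajectory. Pliss's inequality gives $\sum_J\delta_t\ge0.005(\ell-1)$.

At a cut preceding site $j$ we have $|\det\mathcal H_{[0,j-1]}|\asymp|\Omega_j|$, because the last diagonal block of the corresponding Green function is small. So (6) gives

$$|\det\mathcal H_J|\le CM^{2\ell-0.005(\ell-1)}.$$

This bound survives transport to $\mathbb P'$. Read $J$ in a time direction that ends at a cut. Its final area element is again comparable to $|\det\mathcal H_J|$. Lemma 4, with $\theta=c_0/4$, bounds the weight of $J$ by $C(\rho/4)^\ell$. If the trajectory has no cut, Lemma 4 applies directly.

*Conclusion.* Sum over end parameters and separate the first and last blocks by Lemma 3. This gives

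$$Z_n\le C\sum_{i+k\le n}(\rho/4)^{i+k}Z^\circ_{n-i-k}.$$

Together with (13), it proves the first inequality in (10).

Separating a block $J$ that has $i$ sites before it and $k$ after it bounds the left side of (11) by $CZ_i(\rho/4)^{|J|}Z_k$. This proves (11). Summing the same bound over the blocks containing a given site proves the second inequality in (10). ∎

**Lemma 6.** *There are $C_1,C_2$ such that, for $D\ge\log_22n$,*

$$\mathbb E_\sigma[\|A_{0,n}\|^q;\ \mathcal G^c]\le Cn^22^{-D}Z_n. \tag{14}$$

*If $\sigma\le M^{-C_2D}$, a trajectory in $\mathcal G$ can be continued from zero forcing to any value of the noise, or conversely. It moves by less than $M^{-50D}$, while $\det\mathcal H$ and $\|A_{0,n}\|$ change by a factor at most $2$.*

*Proof.* Long blocks are controlled by (11). Suppose all blocks have at most $D$ sites, and fix $i\le k$. Select the first cut, the last cut, and cuts within $D$ of $i$ and $k$. The left side of (3) is at most $M^{CD}\prod\|W_I\|$, the product running over the sealed pieces. This also holds if there is no cut, since then $n\le D$.

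By Lemma 3 and (10), the $q$-th moment of that left side is at most $M^{CD}Z_n$. Where (3) fails, the weight $\|A_{0,n}\|^q$ is smaller by the factor $M^{-qC_1D}$. Summing over $i,k$ proves (14) for large $C_1$.

For the continuation, use Lemmas 1 and 2 with $d\equiv400D$. Each $A_t$ changes by at most $\Delta=C\sigma M^{40D+1}$. Condition (3) implies

$$\|A_{i,k}\|\le M^{C_1D}\|A_{0,k}\|/\|A_{0,i}\|.$$

Expand the perturbed product in powers of the perturbations. By this inequality each term telescopes, and the total relative change is at most $\exp(nM^{C_1D+1}\Delta)-1$. This is small for large $C_2$. ∎

If also $Cn^22^{-D}\le\frac12$, Lemma 6 gives

$$Z_n^\sigma\le CZ_n^0. \tag{15}$$

We also need the growth rate at $\sigma=0$. By (10) and subadditivity, there is $L(q)$ with $|\ln Z_n^0-nL(q)|\le C$, where $C$ is independent of $K$.

Fix $p$ and apply Lemma 3 to $p$ single sites. Independent uniform sites satisfy $\|H_t^{-1}\|\le M^{-0.9}$ with probability $1-o(1)$. So the law of $(z_0,\dots,z_{p-1})$ tends to the uniform law. Moreover,

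$$K^{-p}\|A_{0,p}\|=\max\Big(\prod_t|\cos2\pi v_t|,\ \prod_t|\cos2\pi y_t|\Big)+o(1).$$

The limit of $K^{-qp}Z_p^0$ thus lies between $m(q)^p$ and $2m(q)^p$. Letting $p\to\infty$ gives, uniformly in $q$,

$$L(q)=q\ln K+\ln m(q)+o(1). \tag{16}$$

### 3.4. Probabilities $P(T_\epsilon\le n)$

From now on $K$ is fixed and large, and constants may depend on it.

**Error of the algorithm.** Take a true trajectory in $\mathcal G$ of length $t$. For every noise value it has a unique noisy continuation within $M^{-50D}$. Newton's method leads back from that continuation, because $\|G\|\le CM^{40D}$. By (2), the determinant ratio in the score corrects the change of measure exactly:

$$\mathbb E_\sigma g_t=P(T_\epsilon=t,\ \mathcal G).$$

By (14), the bias is at most $Cn^22^{-D}\epsilon^qZ_t^0$. Lemma 6 also gives $g_t\le C\epsilon^q\|A_{0,t}\|^q$, with the norm evaluated on the noisy particle.

Given a path up to $z_{u+1}$, the next two positions have joint density at most $\sigma^{-4}$. If that path descends from bin $j$ at time $u$, its conditional mean score is therefore at most

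$$B_{u,j}=C\epsilon^q\,2^{qj}\sigma^{-4}Z^\sigma_{t-u}.$$

The weighted sum of conditional mean scores is a martingale in $u$. Given the population, a bin of weight $w$ adds $N$ independent centred terms, each at most $wB_{u,j}/N$ in modulus. Bin weights are unbiased. So each increment has expected modulus at most

$$CN^{-1/2}\epsilon^q\sigma^{-4}Z_u^\sigma Z^\sigma_{t-u}.$$

The initial draw obeys the same bound. Sum over $u\le t\le n$, and use (10), (15) and $\sigma^{-4}N^{-1/2}\le2^{-D}$. For every $q\in[q_1,q_2]$,

$$\mathbb E|\hat P-P(T_\epsilon\le n)|\le Cn^32^{-D}\epsilon^qZ_n^0(q). \tag{17}$$

**Size of the probability.** It remains to find $q\in[q_1,q_2]$ with

$$P(T_\epsilon\le n)\ge n^{-C}\epsilon^qZ_n^0(q). \tag{18}$$

Let $\pi_q$ be the law $P$ weighted by $\|A_{0,n}\|^q/Z_n^0$. In this argument, define $\mathcal G$ with a value $D=O(\ln n)$ for which $\pi_q(\mathcal G^c)\le\frac14$. Put $h=\ln(1/\epsilon)+C_3\ln n$, with $C_3$ chosen below.

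By (16) and Chernoff's inequality, $\pi_q(\ln\|A_{0,n}\|\ge h)$ tends to $0$ at $q=q_1$ and to $1$ at $q=q_2$. For large $n$, continuity gives a $q$ at which it equals $\frac12$.

Draw two independent trajectories from $\pi_q$. With probability at least $\frac1{16}$, both lie in $\mathcal G$, the first has $\ln\|A_{0,n}\|\ge h$, and the second has $\ln\|A_{0,n}\|<h$. Add $\ln\|A_{0,t}\|$ for the first to $\ln\|A_{t,n}\|$ for the second. As $t$ runs from $0$ to $n$, this sum crosses $h$ in bounded steps.

By the pigeonhole principle, there are $t,s_1,s_2$ with $|s_1+s_2-h|\le C$ such that each of the events

$$\mathcal G\cap\{|\ln\|A_{0,t}\|-s_1|\le1\},\qquad \mathcal G\cap\{|\ln\|A_{t,n}\|-s_2|\le1\}$$

has $\pi_q$-probability at least $n^{-C}$.

In the first event, select the first cut, the last cut before $t$, and the last cut. The part after $t$ contributes weight at most $n^CZ_{n-t}^0$. Lemma 3 thus gives a length $t+O(\ln n)$ at which a piece is sealed and has $\ln\|W_I\|\ge s_1-C\ln n$ with probability at least

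$$n^{-C}e^{-qs_1}Z_n^0/Z_{n-t}^0 .$$

The piece is empty if there is no cut before $t$. The second event gives the analogous bound $n^{-C}e^{-qs_2}Z_n^0/Z_t^0$ at a length $n-t+O(\ln n)$.

Paste these pieces by (12). Changing the total length by $O(\ln n)$ changes the norm by a factor at most $n^C$. Hence, by (10),

$$P(\ln\|A_{0,n}\|\ge h-C\ln n)\ge n^{-C}e^{-qh}\frac{(Z_n^0)^2}{Z_t^0Z_{n-t}^0}\ge n^{-C}e^{-qh}Z_n^0 .$$

The constant on the left is independent of $C_3$. Taking $C_3$ larger than it proves (18).

Inequalities (17) and (18) give the error bound of the theorem when $C_*$ is large. Markov's inequality and (10) give $P(T_\epsilon\le n)\le Cn\epsilon^qZ_n^0(q)$ for every $q\in[q_1,q_2]$. Together with (18) and (16), this gives the stated decay rate. ∎

## 4. Summary and Discussion

A flat-histogram population, followed by shadowing and a determinant correction, estimates the short-time tail of the forgetting time in four-dimensional coupled standard maps. At large $K$ its cost is provably polynomial in $n$, whereas direct sampling needs exponentially many trajectories. The decay rate of the probability approaches the one predicted by independent random phases.

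The result has three limits. It does not cover the long-time tail, which contains the tiny tori studied in [1]. The threshold for $K$ comes from a compactness argument, so we cannot say whether it includes the values $K=6$ and $7.8$ used there. The degree of the polynomial is large and has not been optimized, and no numerical tests are reported.

An explicit threshold would require a quantitative form of Step 5 in Lemma 4. Extending that step to more than two coupled maps is also open.
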